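\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\A}{{\mathcal A}}

\begin{document}

\title[Smooth crossed products under deformation]{A direct proof of invariance of smooth crossed products under Rieffel's deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\A_J$ be Rieffel's deformation of a Fr\'echet algebra $\A$ along a smooth isometric action of $V=\R^d$. Neshveyev showed that an explicit Fourier multiplier $\Theta_J$ is an isomorphism of $V\ltimes\A_J$ onto $V\ltimes\A$. We deduce this from a single identity between absolutely convergent integrals. The argument uses no representations, no unitization and none of Rieffel's theorems on the deformed product. In particular, associativity of this product comes out as a corollary.
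\end{abstract}

\maketitle

\section*{Introduction}

The purpose of this note is to simplify the proof of Neshveyev's theorem \cite[Theorem~1.1]{Nes} that Rieffel's deformation~\cite{Ri} does not change the smooth crossed product: $V\ltimes\A_J\cong V\ltimes\A$. For C$^*$-algebras such an isomorphism goes back to Kasprzak~\cite{Kas} and to Bhowmick, Neshveyev and Sangha~\cite{BNS}, and a related result for twisted crossed products is due to Belti\c t\u a and M\u antoiu~\cite{BM}. The smooth version is the one needed in cyclic theory, see~\cite{Nes} and the equivariant extension by Chakraborty, Tang and Yao~\cite{CTY}.

The proof in \cite{Nes} compares representations $\pi_J$ and $\pi$ of the two crossed products on the space of $\A$-valued Schwartz functions. Two Fourier computations show that $\pi_J=\pi\circ\Theta_J$ for an explicit linear map $\Theta_J$. To conclude that $\Theta_J$ is multiplicative, two more facts are needed. One is faithfulness of $\pi$, which is arranged by adjoining a unit. The other is multiplicativity of $\pi_J$, and most of the analysis is contained there: it rests on Rieffel's associativity theorem, applied to an algebra of $\A$-valued functions, and hence on the calculus of iterated oscillatory integrals.

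Both facts can be dispensed with. The equality $\pi_J=\pi\circ\Theta_J$ amounts to a formula for the integral of $\Theta_J(f)$ against a Schwartz function $h$. Our observation is that this formula needs no decay of $h$, so we may take for $h$ an orbit $y\mapsto\alpha_y(b)$. It then reads
$$
\int_V f(y)\times_J\alpha_y(b)\,dy=\int_V\Theta_J(f)(y)\,\alpha_y(b)\,dy.
$$
Every value of the Fourier transform of a convolution product is an integral of this kind, and multiplicativity of $\Theta_J$ follows by substitution. The formula itself is proved by Fubini's theorem and integration by parts.

The complete proof, including the construction of the deformed product, is in Section~\ref{scross}. In Section~\ref{sdef} we reverse the usual order of the theory and obtain the basic algebraic properties of $\A_J$ from the isomorphism.

\section{Crossed products}\label{scross}

Let $V=\R^d$ and write $e(x\cdot y)=e^{2\pi i\langle x,y\rangle}$. Let $\alpha$ be an action of $V$ by automorphisms of a Fr\'echet algebra $\A$. As in \cite{Ri,Nes}, we require $\alpha$ to be isometric and smooth: the invariant seminorms determine the topology, the orbit maps are smooth, and the generators of $\alpha$ are continuous operators on $\A$. Let $J$ be a linear operator on $V$. It is customary to take $J$ skew-symmetric, but this will play no role.

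Denote by $S(V;\A)$ the Schwartz space and by $B(V;\A)$ the Fr\'echet space of smooth functions $V\to\A$ that are bounded together with all their derivatives. For $f\in S(V;\A)$ put $\hat f(p)=\int_Vf(y)e(-p\cdot y)dy$, and define Neshveyev's operator $\Theta_J$ by
$$
\Theta_J(f)^\wedge(p)=\alpha_{Jp}(\hat f(p)).
$$
By the Leibniz rule it is continuous on $S(V;\A)$. It commutes with the pointwise action of $\alpha$, and $\Theta_J\Theta_{J'}=\Theta_{J+J'}$, so it has the continuous inverse $\Theta_{-J}$.

Next we recall how the deformed product is defined. For $a\in\A$ and $h\in B(V;\A)$ consider the oscillatory integral
$$
[a,h]=\lim_{n\to\infty}\int_{V\times V}\chi_n(u)\chi_n(v)\,\alpha_{Ju}(a)h(v)e(u\cdot v)\,du\,dv.
$$
Here the cutoffs $\chi_n\in C_c^\infty(V)$ form a bounded sequence in $B(V;\mathbb C)$ and are eventually equal to $1$ on every compact set. The standard proof that the limit exists (cf.~\cite[Chapter~1]{Ri} or \cite[Lemma~2.1]{BLS}) also gives a formula for it. Put $w(u)=(1+|u|^2)^d$ and $D=(1-\Delta/4\pi^2)^d$, so that $D_ve(u\cdot v)=w(u)e(u\cdot v)$. Then
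\begin{equation}\label{eosc}
[a,h]=\int_Vk_a(v)(Dh)(v)\,dv,\quad\text{where}\quad k_a(v)=\int_V\frac{\alpha_{Ju}(a)}{w(u)}\,e(u\cdot v)\,du.
\end{equation}
Indeed, $1/w$ and all its derivatives are integrable. Integrating by parts in $u$, we therefore find for every continuous seminorm $\|\cdot\|$ on $\A$ another one, $\|\cdot\|'$, such that
\begin{equation}\label{ebound}
\|k_a(v)\|\le\|a\|'/w(v).
\end{equation}
A bound of the same form holds, uniformly in $n$, with $\chi_n/w$ in place of $1/w$ in the definition of $k_a$. With the cutoffs present, \eqref{eosc} is integration by parts in $v$, and by dominated convergence they can be removed.

In particular, $[\cdot,\cdot]$ is a continuous bilinear map. Rieffel's deformation $\A_J$ is the space $\A$ with the product
$$
a\times_Jb=[a,\,v\mapsto\alpha_v(b)],
$$
which is clearly preserved by every $\alpha_x$. The smooth crossed products $V\ltimes\A$ and $V\ltimes\A_J$ both have $S(V;\A)$ as the underlying space, and their products are
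$$
(f*g)(x)=\int_Vf(y)\alpha_y(g(x-y))dy,\qquad (f*_Jg)(x)=\int_Vf(y)\times_J\alpha_y(g(x-y))dy.
$$
By Fubini's theorem,
\begin{equation}\label{econv}
(f*g)^\wedge(p)=\int_Ve(-p\cdot y)f(y)\alpha_y(\hat g(p))\,dy,
\end{equation}
and the same holds for $*_J$ and $\times_J$. Finally, in our notation the operators $\pi(f)$ and $\pi_J(f)$ of \cite{Nes} act on $\xi\in S(V;\A)$ by
\begin{align*}
(\pi(f)\xi)(x)&=\int_V\alpha_{-x}(f(y))\,\xi(x-y)\,dy,\\
(\pi_J(f)\xi)(x)&=\int_V[\alpha_{-x}(f(y)),\,\xi(x-y-\cdot)]\,dy.
\end{align*}
We need them only to state the theorem in its original form.

\begin{proposition}\label{pkey}
For all $f\in S(V;\A)$ and $h\in B(V;\A)$,
\begin{equation}\label{ekey}
\int_V[f(y),h(y+\cdot)]\,dy=\int_V\Theta_J(f)(y)\,h(y)\,dy.
\end{equation}
In particular, for all $b\in\A$,
\begin{equation}\label{eorbit}
\int_Vf(y)\times_J\alpha_y(b)\,dy=\int_V\Theta_J(f)(y)\,\alpha_y(b)\,dy.
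\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eosc} and Fubini's theorem, which applies thanks to \eqref{ebound}, the left side of \eqref{ekey} equals $\int_VF(v)(Dh)(v)dv$, where
$$
F(v)=\int_Vk_{f(y)}(v-y)\,dy=\int_V\frac{\alpha_{Ju}(\hat f(u))}{w(u)}\,e(u\cdot v)\,du.
$$
Thus $F$ is a Schwartz function with $DF=\Theta_J(f)$, and integration by parts gives \eqref{ekey}. For \eqref{eorbit} take $h(y)=\alpha_y(b)$.
\end{proof}

\begin{theorem}[Neshveyev]\label{tmain}
The map $\Theta_J\colon V\ltimes\A_J\to V\ltimes\A$ is an isomorphism of Fr\'echet algebras, and $\pi_J(f)=\pi(\Theta_J(f))$ for all $f\in S(V;\A)$.
\end{theorem}

\begin{proof}
Fix $f,g\in S(V;\A)$ and $p\in V$. Put
$$
f_p(y)=e(-p\cdot y)\alpha_{Jp}(f(y)),\qquad b=\alpha_{Jp}(\hat g(p))=\Theta_J(g)^\wedge(p).
$$
Since $\Theta_J(f_p)^\wedge(u)=\alpha_{J(u+p)}(\hat f(u+p))$, we have $\Theta_J(f_p)(y)=e(-p\cdot y)\Theta_J(f)(y)$. Using in turn \eqref{econv} for $*_J$, then \eqref{eorbit}, then \eqref{econv} for $*$, we get
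\begin{align*}
\Theta_J(f*_Jg)^\wedge(p)&=\int_Vf_p(y)\times_J\alpha_y(b)\,dy\\
&=\int_Ve(-p\cdot y)\Theta_J(f)(y)\,\alpha_y(b)\,dy=\big(\Theta_J(f)*\Theta_J(g)\big)^\wedge(p).
\end{align*}
So the linear homeomorphism $\Theta_J$ is multiplicative. The equality $(\pi_J(f)\xi)(x)=(\pi(\Theta_J(f))\xi)(x)$ is \eqref{ekey} for the functions $\alpha_{-x}\circ f$ and $h=\xi(x-\cdot)$.
\end{proof}

Let us say how the ingredients relate to earlier work. For Schwartz functions $h$, identity \eqref{ekey} is equivalent to the computation in \cite[Section~1]{Nes}. The formula for $\Theta_J(f_p)$ says that $\Theta_J$ carries the dual action to Kasprzak's twisted dual action; it is used in \cite[Section~2]{Nes}, once the isomorphism is known, to compare the deformations of Rieffel and Kasprzak. One can view \eqref{eorbit} as an integrated form of the warped convolution studied by Buchholz, Lechner and Summers~\cite{BLS}, with the Hilbert space replaced by $\A$ itself. Multiplicativity of the related map in \cite[Section~4]{BM} is also checked by a direct computation, but there $J$ is invertible and the computation is a change of variables in a fourfold oscillatory integral.

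\begin{example}
The mechanism is easiest to see when $g$ takes values in a spectral subspace $\{b\mid\alpha_v(b)=e(-q\cdot v)b\ \text{for all}\ v\}$. For such $b$, \eqref{eosc} and Fourier inversion give $a\times_Jb=\alpha_{Jq}(a)b$. Hence
$$
(f*g)^\wedge(p)=\hat f(p+q)\hat g(p),\qquad (f*_Jg)^\wedge(p)=\alpha_{Jq}(\hat f(p+q))\hat g(p),
$$
and multiplicativity of $\Theta_J$ reduces to $\alpha_{Jp}\alpha_{Jq}=\alpha_{J(p+q)}$.
\hfill$\diamondsuit$
\end{example}

\section{Deformed algebras}\label{sdef}

The proofs above use only that the product of $\A$ is bilinear, continuous and $\alpha$-equivariant. So there is no circularity in deriving from them the following results of Rieffel~\cite{Ri}, the first of which is an input to the proof in~\cite{Nes}.

\begin{corollary}
The product $\times_J$ is associative, and $(\A_J)_{J'}=\A_{J+J'}$ for all $J$ and $J'$.
\end{corollary}

\begin{proof}
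Choose $\varphi_n\in C_c^\infty(V)$, nonnegative and of integral $1$, with supports shrinking to $\{0\}$. Since $*$ is associative, so is $*_J$ by Theorem~\ref{tmain}. Integrating over $V$ the two bracketings of $\varphi_na*_J\varphi_nb*_J\varphi_nc$, where $a,b,c\in\A$, we see that the continuous function
$$
(x,y)\mapsto(a\times_J\alpha_x(b))\times_J\alpha_{x+y}(c)-a\times_J(\alpha_x(b)\times_J\alpha_{x+y}(c))
$$
has zero integral against $\varphi_n(x)\varphi_n(y)$ for every $n$. Hence it vanishes at the origin.

Denote the product of $(\A_J)_{J'}$ by $\diamond$. Apply \eqref{eorbit} to $(\A_J,J')$, then to $(\A,J)$, and then to $(\A,J+J')$:
$$
\int_Vf(y)\diamond\alpha_y(b)\,dy=\int_V(\Theta_J\Theta_{J'}f)(y)\,\alpha_y(b)\,dy=\int_Vf(y)\times_{J+J'}\alpha_y(b)\,dy.
$$
Taking $f=\varphi_na$ and letting $n\to\infty$, we get $a\diamond b=a\times_{J+J'}b$.
\end{proof}

In the same way, the fact that $\pi_J$ is a representation of $V\ltimes\A_J$ on $S(V;\A)$ is now a consequence of the theorem. Indeed, $\pi_J=\pi\circ\Theta_J$, and the substitution $\xi(x)=\alpha_{-x}(g(x))$ turns $\pi(f)$ into the operator $g\mapsto f*g$.

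For periodic cyclic cohomology with continuous cochains, the theorem of Elliott, Natsume and Nest~\cite{ENN} identifies $HP^*(V\ltimes\A)$ with $HP^{*+d}(\A)$, and likewise for $\A_J$. As in \cite{Nes}, Theorem~\ref{tmain} therefore yields the application for which it was first proved.

\begin{corollary}
The algebras $\A_J$ and $\A$ have isomorphic periodic cyclic cohomology.
\end{corollary}

\end{document}
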